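\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,square]{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\fav}{\phi^{\mathrm{fav}}}

\begin{document}
\title{Simple versus Optimal Persuasion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lagrangian duality explains why simple auctions are approximately optimal when values are independent. Dughmi, Niazadeh, Psomas and Weinberg asked whether it can do the same for Bayesian persuasion. We answer this question for independent, non-identical actions in each of their four payment models. The answer depends on whether the sender may charge the receiver. If she may, even subject to budget balance, then a lottery over three index rules earns a quarter of the optimum. If she may not, as in classical persuasion, then the best lottery over index rules can lose a factor $2^{\Omega(\sqrt n)}$ with $n$ actions. Our main result is that a single linear test removes this dependence on $n$. For sender payoffs in $[0,1]$ and arbitrary receiver payoffs, separate screening of the actions followed by one such test is exactly persuasive and earns $\OPT^2/1024$. Both guarantees are certified by dual solutions of rank two. The square cannot be improved, either for our schemes or for dual solutions of any fixed rank.
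\end{abstract}

\section{Introduction}

There are two kinds of structural theorems in Bayesian mechanism design. The first kind describes an optimal mechanism exactly, as \citet{Myerson} does with virtual values. The second kind applies when the optimum is unmanageable, and shows that independence alone makes a simple mechanism approximately optimal \citep{CHMS,BILW}. \citet{CDW} derive many theorems of the second kind from one simple, suboptimal solution to the Lagrangian dual. Information design has theorems of the first kind for symmetric priors, and of the second kind only under further assumptions. This paper proves theorems of the second kind for all product priors.

\paragraph{The Persuasion Model.}
We work in the model of \citet{KG}. A receiver picks one of $n$ actions. A sender observes the payoffs, and has committed to a rule for recommending an action. The rule must be \emph{persuasive}, meaning that the receiver prefers to follow it. As in \citet{DNPW}, the sender may attach a payment to each recommendation, which changes hands if the recommendation is followed. Payments are zero (the classical model), non-negative, budget balanced, or arbitrary. The last two models allow \emph{charges}, that is, negative payments. We assume that the actions are independent, but not that they are identically distributed.

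\paragraph{Simple Schemes.}
For i.i.d.\ actions, \citet{DX} give a $(1-1/e)$-approximation in which each action is tested separately. They also show that computing the optimal value is \#P-hard once the actions are non-identical. For symmetric priors, \citet{DNPW} use duality to show that it is optimal to recommend the action maximizing sender payoff plus a multiple of receiver payoff. They close by asking whether approximately optimal duals yield simple, approximately optimal schemes in more general settings.

The known guarantees for simple schemes with non-identical actions need an additional assumption. \citet{GHHS} obtain a constant factor if some optimal scheme leaves the receiver, after every signal, at least as well off as his best action under the prior. This holds, for example, when that action is riskless. \citet{HHS} use a similar assumption in an online model, and \citet{MIC} obtain a factor $1-1/e$ for persuading a customer to join one of several independent locations. Such assumptions exclude a basic form of persuasion, in which the sender promotes a mediocre action by spreading bad news about \emph{all} of its rivals.

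The rules of \citet{DNPW} and the simple schemes of \citet{DX} and \citet{GHHS} are \emph{local}: each action computes a score from its own type, and the highest score wins. We take this class as our first notion of simplicity.

\paragraph{Simple Duals.}
The dual has a multiplier $\lambda(i,j)$ for each deviation from $i$ to $j$. Row $i$ of this matrix describes a portfolio of alternatives against which action $i$ is measured. We call a dual simple if it has low rank, so that a few benchmark portfolios serve all the actions. The optimal dual for a symmetric prior has rank one.

\paragraph{Our Results.}
In Section~\ref{sec:charges} we show that when charges are allowed, a local scheme is a $4$-approximation for every product prior (Theorem~\ref{thm:charges}). It is a lottery over the rule for symmetric priors, full revelation, and no revelation. The certifying dual has rank two. Up to scale, it depends only on which two actions have the highest prior means. The proof is short, and extends to many receivers and to arbitrary non-negative sender objectives.

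Without charges the picture is different. In Section~\ref{sec:examples} we give an instance with $\OPT\ge 1/2$ in which every local scheme earns $2^{-\Omega(\sqrt n)}$. Some aggregation across actions is therefore necessary, much as bundling is in multi-item auctions. Our main result, in Section~\ref{sec:nocharges}, is that one aggregate is enough. In a \emph{screen-and-veto} scheme, each action is flagged on the basis of its own type. A lone flagged action is recommended if a fixed weighted sum of receiver payoffs is low enough. For sender payoffs in $[0,1]$, and zero or non-negative payments, we find such a scheme whose utility $\ALG$ satisfies
\[
\ALG\ \le\ \OPT\ \le\ D_2\ \le\ 32\sqrt{\ALG},
\]
where $D_k$ is the best bound given by duals of rank at most $k$ (Theorem~\ref{thm:main}). In particular, the scheme is a constant approximation whenever $\OPT$ is bounded below by a constant. It is exactly persuasive, and nothing is assumed about the receiver's payoffs beyond independence. To our knowledge, this is the first guarantee for a simple scheme that holds for all product priors and does not degrade with $n$.

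In Section~\ref{sec:limits} we show that the square is the right answer. For every fixed $k$ there are instances with $\OPT$ arbitrarily small and $D_k=\Omega(\sqrt{\OPT})$ (Theorem~\ref{thm:rank}). So without charges, no dual of bounded rank can certify a constant approximation for \emph{any} scheme, and raising the rank from two to any other constant does not improve the exponent. The square is also tight for screen-and-veto schemes.

The closest result in form is due to \citet{JWX}. They study a receiver with a binary decision whose payoff is a \emph{sum} of independent coordinates, and prove a tight quadratic guarantee for signaling each coordinate separately. Their scheme pools so sparsely that typically at most one coordinate is pooled, and our lone flag is the same device. Their theorem does not transfer to a choice among $n$ actions, where separate signaling loses an exponential factor and there are $n(n-1)$ constraints to meet at once. Our flags also follow the ex-ante relaxations of \citet{CHMS} and \citet{GHHS}.

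\section{Preliminaries}

\paragraph{Independent actions.}
There are $n\ge2$ actions. The state of nature is $\theta=(\theta_1,\dots,\theta_n)\in\Theta$, where the types $\theta_i$ are independent and finitely supported. We discard types of probability zero. Action $i$ gives the sender $s_i=s_i(\theta_i)\ge0$ and the receiver $r_i=r_i(\theta_i)\in\mathbb R$. A \emph{scheme} $\phi$ recommends action $i$ with probability $\phi_i(\theta)$. We write $s_\phi=\sum_i\phi_is_i$ and $r_\phi=\sum_i\phi_ir_i$.

\paragraph{Payments.}
Let $P(i)$ be the payment for following recommendation $i$, multiplied by the probability of that recommendation. The pair $(\phi,P)$ is \emph{persuasive} if
\begin{equation}\label{eq:pers}
P(i)+\E[\phi_i\,(r_i-r_j)]\ \ge\ 0\qquad\text{for all } i\ne j .
\end{equation}
The sender's utility is $U=\E[s_\phi]-\sum_iP(i)$. The four payment models require, respectively, $P=0$, $P\ge0$, $\sum_iP(i)=0$, or nothing. The best utility of a persuasive pair in the model at hand is $\OPT$.

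The cheapest payments that make $\phi$ persuasive are $T_i(\phi)=\max_{j\ne i}\E[\phi_i(r_j-r_i)]$, as observed by \citet{DNPW}. Their total $T(\phi)=\sum_iT_i(\phi)$ is convex in $\phi$. If $T(\phi)\le0$, then $\phi$ is persuasive with budget-balanced payments, since we may raise the payment of any action that is recommended with positive probability.

\paragraph{Local schemes.}
An \emph{index rule} gives each action a score that depends only on its own type, and recommends the action with the highest score, breaking ties in a fixed order. A \emph{local scheme} is a lottery over index rules. The lottery is independent of the state, and the receiver does not see its outcome. This class includes randomized scores, and schemes that test the actions one at a time and recommend the first to pass.

One index rule will be used throughout. The scheme $\fav$ recommends the receiver's favorite action, which amounts to full revelation. Let $R=\E[\max_ir_i]$ and $m_i=\E[r_i]$.

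\begin{observation}\label{obs:fav}
$T(\fav)\le\max_jm_j-R$.
\end{observation}
\begin{proof}
Fix $j\ne i$ and the payoffs of all actions other than $j$. Then $\fav_i$ is non-increasing in $r_j$, so the two are non-positively correlated. By independence, $\E[\fav_ir_j]\le m_j\,\E[\fav_i]$. Maximize over $j$, sum over $i$, and subtract $\sum_i\E[\fav_ir_i]=R$.
\end{proof}

\section{Lagrangian Duality and Low-Rank Certificates}

Given multipliers $\lambda(i,j)\ge0$ for $i\ne j$, define
\[
Z_i=s_i+\sum_{j\ne i}\lambda(i,j)\,(r_i-r_j),\qquad D(\lambda)=\E\big[\max_iZ_i\big].
\]
The row sums $\sum_{j\ne i}\lambda(i,j)$ are constrained by the payment model. We call $\lambda$ \emph{feasible} if they are at most $1$ (non-negative payments), all equal (budget balance), or all equal to $1$ (arbitrary payments). With zero payments, every $\lambda$ is feasible. The following is weak duality for the partial Lagrangian of \citet{DNPW}.

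\begin{observation}\label{obs:weak}
If $\lambda$ is feasible, then $\OPT\le D(\lambda)$. Moreover, $\max_iZ_i\ge0$ in every state.
\end{observation}
\begin{proof}
Adding $\lambda(i,j)$ times each constraint \eqref{eq:pers} to the objective gives
\[
U\ \le\ \sum_i\E[\phi_iZ_i]+\sum_iP(i)\Big(\sum_{j\ne i}\lambda(i,j)-1\Big).
\]
The first sum is at most $D(\lambda)$, and feasibility makes the second non-positive. Finally, the receiver's favorite action has $Z_i\ge s_i\ge0$.
\end{proof}

\begin{definition}
The \emph{rank} of $\lambda$ is the least rank of a real $n\times n$ matrix that agrees with $\lambda$ off the diagonal. We write $D_k$ for the infimum of $D(\lambda)$ over feasible $\lambda$ of rank at most $k$.
\end{definition}

\section{Illustrative Examples}\label{sec:examples}

We examine one instance under different payment models. Let $d\ge3$ be odd. Action $0$, the \emph{target}, has $s_0=1$ and $r_0=-\sqrt d/2$. Each \emph{rival} $j\in[d]$ has $s_j=0$ and $r_j=d\,\xi_j$, where the $\xi_j$ are independent uniform signs. The rivals' average payoff is $S=\sum_j\xi_j$.

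\subsection{Why local schemes fail}

To recommend the target, the sender must make every rival look slightly worse than its prior. This is cheap to do for all rivals together, and expensive to do one rival at a time.

\begin{proposition}\label{prop:local}
With zero or non-negative payments, this instance has $\OPT\ge1/2$, while every persuasive local scheme has utility at most $2^{1-\sqrt d/2}$.
\end{proposition}
\begin{proof}
Recommend the target if $S<0$, and the receiver's favorite otherwise. By symmetry, $\E[r_j\mid S<0]=-\E|S|$ for each rival $j$. H\"older's inequality gives $\E|S|\ge\E[S^2]^{3/2}/\E[S^4]^{1/2}\ge\sqrt{d/3}$. So this scheme is persuasive without payments, and it earns $1/2$.

Now take any persuasive pair with $P\ge0$. Averaging the target's constraints over the rivals gives
\[
U\ \le\ \E[\phi_0]-P(0)\ \le\ \E\big[\phi_0\,(1-\sqrt d/2-S)\big].
\]
The right side is linear in $\phi$, so it suffices to bound it for an index rule. The target's score is a constant. Hence the event that the target wins is either empty or a subcube that fixes some number $k$ of the signs. In the latter case the right side is at most $2^{-k}y$, where $y=1-\sqrt d/2+k$. Since $y\le2^y$, this is at most $2^{1-\sqrt d/2}$.
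\end{proof}

\subsection{The same instance with a balanced budget}

Always recommending the target requires a total payment of $\sqrt d/2$. On the other hand, Observation~\ref{obs:fav} gives $T(\fav)\le-R\le-3d/4$. So consider running $\fav$ with probability $1/\sqrt d$, and recommending the target otherwise. This local scheme has $T<0$, and earns at least $1-1/\sqrt d$ with no net transfer. Charges let the slack in one recommendation pay for another, and the sender no longer needs to aggregate.

\section{Independent Actions with Charges}\label{sec:charges}

The idea of the last example works for every product prior. Number the actions so that $m_1\ge m_2\ge\dots\ge m_n$. For $\gamma\ge0$, let $\lambda_\gamma$ measure action $1$ against action $2$, and every other action against action $1$. That is, $\lambda_\gamma(1,2)=\gamma$, $\lambda_\gamma(i,1)=\gamma$ for $i\ne1$, and all other entries are zero. This dual has rank at most two.

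\begin{theorem}\label{thm:charges}
With arbitrary or budget-balanced payments, there is a $\gamma\ge0$ for which the following local scheme is persuasive, with suitable payments, and has utility at least $D(\lambda_\gamma)/4\ge\OPT/4$.
\begin{itemize}
\item With probability $1/4$, recommend an action maximizing $s_i+\gamma r_i$ (with suitable tie-breaking).
\item With probability $1/2$, recommend the receiver's favorite action.
\item With probability $1/4$, recommend action $1$.
\end{itemize}
With arbitrary payments one can take $\gamma=1$.
\end{theorem}
\begin{proof}
Let $\rho=\E[\min(r_1,r_2)]$. Every action is measured against a payoff of at least $\min(r_1,r_2)$, so
\[
D(\lambda_\gamma)\ \le\ V_\gamma:=\E\big[\max_i(s_i+\gamma r_i)\big]-\gamma\rho .
\]
Let $\psi$ be the rule used in the first branch, and let $\phi$ be the whole lottery. We have $T(\psi)\le R-\E[r_\psi]$, because no deviation is worth more than $\max_jr_j$. The second branch has $T\le m_1-R$ by Observation~\ref{obs:fav}, and the third has $T=m_2-m_1$. Also $\rho=m_1+m_2-\E[\max(r_1,r_2)]\ge m_1+m_2-R$. By convexity of $T$ and non-negativity of $s$,
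\begin{equation}\label{eq:lottery}
T(\phi)\le\tfrac14\big(m_1+m_2-R-\E[r_\psi]\big)\le\tfrac14\big(\rho-\E[r_\psi]\big),
\qquad \E[s_\phi]\ge\tfrac14\,\E[s_\psi].
\end{equation}

With arbitrary payments, take $\gamma=1$ and pay $T_i(\phi)$. Then $\lambda_1$ is feasible, and \eqref{eq:lottery} gives $U\ge V_1/4$.

With budget balance, let $\psi$ maximize $\E[s_\psi]$ subject to $\E[r_\psi]\ge\rho$. This program is feasible, since $\fav$ satisfies the constraint. By LP duality, its value is $V_\gamma$ for some $\gamma\ge0$, and $\psi$ recommends only maximizers of $s_i+\gamma r_i$. Consider the two index rules that break ties among these maximizers toward the highest and the lowest $r_i$. Some lottery over them has the same value of $\E[r_\psi]$, and hence of $\E[s_\psi]$, so we may take $\psi$ to be local. Now \eqref{eq:lottery} gives $T(\phi)\le0$ and $U\ge V_\gamma/4$, and $\lambda_\gamma$ is feasible.
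\end{proof}

The approximation guarantee used independence only in Observation~\ref{obs:fav}, which concerns the receiver's payoffs alone. It therefore extends to private persuasion of several receivers without externalities \citep{AB}.

\begin{corollary}
Suppose there are several receivers, each with at least two actions. Each receiver's payoffs are independent across his actions and unaffected by the others' choices. The sender's payoff $f\ge0$ is any function of the state and the action profile. With arbitrary payments, or payments whose expected total is zero, the lottery of Theorem~\ref{thm:charges} is a $4$-approximation. Here the first branch maximizes $f$ plus $\gamma$ times the receivers' total payoff, and the other branches are applied to each receiver.
\end{corollary}
\begin{proof}
Let $r$ and $\rho$ now denote sums over the receivers, with each receiver's actions numbered by their means. Summing the constraints in the support of $\lambda_1$ shows that every persuasive scheme $\phi'$ pays at least $\rho-\E[r_{\phi'}]$ in total. Hence $\OPT\le V_1$ with arbitrary payments, and $\OPT\le V_\gamma$ for every $\gamma\ge 0$ with budget balance. The bound on $T$ in \eqref{eq:lottery} holds for each receiver, and so for the sum. The rest of the proof is unchanged.
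\end{proof}

Independence cannot be dropped. Give every action in Section~\ref{sec:examples} a perfectly correlated twin. The constraints between twins force $P\ge0$ in all four models. The proof of Proposition~\ref{prop:local} then applies to the target and to its twin, so local schemes earn at most twice the bound stated there.

\section{Independent Actions without Charges}\label{sec:nocharges}

In this section, payments are zero or non-negative, and $s_i\in[0,1]$. By Proposition~\ref{prop:local}, we have to go beyond local schemes. We add one linear test, common to all actions.

\begin{definition}\label{def:veto}
A \emph{screen-and-veto} scheme is specified by flagging probabilities $a_i(\theta_i)\in[0,1/2]$, weights $\beta_j\ge0$, and a level $v\in\mathbb R$.
\begin{enumerate}
\item \emph{Screen.} Flag each action $i$ independently with probability $a_i(\theta_i)$.
\item \emph{Veto.} Suppose exactly one action $i$ is flagged. Let $\hat r$ be the vector of receiver payoffs, with $r_i$ replaced by a fresh draw from its distribution conditioned on not being flagged. Draw $\tau$ uniformly from $[0,1]$, and recommend $i$ if $\sum_j\beta_j(\hat r_j-v)\le\tau$.
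\item If no action was recommended in Step 2, recommend the receiver's favorite.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
With zero or non-negative payments, every instance with independent actions and sender payoffs in $[0,1]$ has a persuasive screen-and-veto scheme with utility at least $D_2^2/1024\ge\OPT^2/1024$.
\end{theorem}

The flags will certify that the recommended action is worth at least $v$, and the veto that every other action is worth at most $v$. To see which levels are attainable, define for $q\in(0,1]$
\begin{equation}\label{eq:level}
v(q)=\min\Big\{\max_j\frac{\E[b\,r_j]}{q}\ :\ b:\Theta\to[0,1],\ \E[b]=q\Big\}.
\end{equation}
This is the lowest level to which news of probability $q$ can push the posterior means of all actions at once. By the minimax theorem there is a probability vector $p^q$ whose portfolio $B^q=\sum_jp^q_jr_j$ satisfies $\E[bB^q]\ge q\,v(q)$ for every $b$ in \eqref{eq:level}. Scaling $b$ down shows that
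\begin{equation}\label{eq:portfolio}
\E[b\,B^q]\ \ge\ v(q)\,\E[b]\qquad\text{for every } b:\Theta\to[0,1]\text{ with }\E[b]\ge q .
\end{equation}

The difficulty is that every action is both a candidate and a rival. The veto is consulted only when the rivals are unflagged, and this conditioning changes their distributions. It is not enough that flags be rare. Receiver payoffs are unbounded and the constraints are exact, so the level $v(q)$ may depend on very rare low types, which may be the types that get flagged. We deal with this first.

\subsection{Bad news survives screening}

The following lemma is the dual form of the statement we need. Its proof is in the spirit of the inequality of \citet{HJ}: the far tail of a sum of independent variables is carried by few summands.

\begin{lemma}\label{lem:stable}
Let $q\in(0,1]$ and $X=\sum_jX_j(\theta_j)$. Suppose some $b:\Theta\to[0,1]$ has $\E[b]=q$ and $\E[bX]\ge0$. Let $h_j(\theta_j)\in[0,1]$ satisfy $\eta:=\sum_j\E[h_j]\le\sqrt q/4$, and put $W=\prod_j(1-h_j/2)$. Then
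\[
\E\big[W\,(1+X)_+\big]\ \ge\ q/8 .
\]
\end{lemma}
\begin{proof}
Let $t$ be the smallest number in $[1,\infty)$ with $\Prob[X\ge-t]\ge q/8$. Then either $t=1$ or $\Prob[X>-t]<q/8$. Put $g=(t+X)_+$, so that
\begin{equation}\label{eq:g}
\E[g]\ \ge\ \E[b\,(t+X)]\ \ge\ tq .
\end{equation}
Given $\theta$, \emph{mark} each $j$ independently with probability $h_j(\theta_j)$, and let $N$ be the number of marks. Then $W=\E[2^{-N}\mid\theta]$. We claim that
\begin{equation}\label{eq:few}
\E[gN]\ \le\ 3\,\E[g].
\end{equation}

Let $\theta'$ be an independent copy of $\theta$, and let $A$ be the event $X(\theta')\ge-t$. Fix a set $J$ of three coordinates. We have
\[
t+X(\theta)=t+X(\theta'_J,\theta_{-J})+\sum_{j\in J}\big(X_j(\theta_j)-X_j(\theta'_j)\big).
\]
On $A$, the $j$th term of the sum is at most $t+X(\theta_j,\theta'_{-j})$. Therefore
\[
\mathbf 1_A\,g(\theta)\ \le\ g(\theta'_J,\theta_{-J})+\sum_{j\in J}g(\theta_j,\theta'_{-j}).
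\]
Multiply by $\prod_{j\in J}h_j(\theta_j)$ and take expectations. Writing $y_j=\E[h_j]$, independence gives
\[
\frac q8\,\E\Big[g\prod_{j\in J}h_j\Big]\ \le\ \E[g]\prod_{j\in J}y_j+\sum_{j\in J}\E[g\,h_j]\prod_{l\in J\setminus\{j\}}y_l .
\]
Summing over all three-element sets $J$ yields
\[
\frac q8\,\E\Big[g\binom N3\Big]\ \le\ \frac{\eta^3}{6}\,\E[g]+\frac{\eta^2}{2}\,\E[gN].
\]
Now $\eta^2\le q/16$ and $\eta\le1/4$, and $\binom N3\ge N-2$ for every integer $N\ge0$. Hence
\[
\E[gN]-2\,\E[g]\ \le\ \tfrac1{48}\,\E[g]+\tfrac14\,\E[gN],
\]
which implies \eqref{eq:few}.

Apply Jensen's inequality to $2^{-N}$ under the probability measure with density $g/\E[g]$. By \eqref{eq:few} and \eqref{eq:g}, we get $\E[Wg]\ge\E[g]/8\ge tq/8$. Finally, $(1+X)_+\ge g-(t-1)\mathbf 1[X>-t]$ and $0\le W\le1$, so
\[
\E\big[W(1+X)_+\big]\ \ge\ tq/8-(t-1)q/8\ =\ q/8.\qedhere
\]
\end{proof}

\subsection{Constructing the veto}

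Next we show that any sparse family of local tests can be completed to a persuasive scheme, provided each test certifies the level $v(q)$ for its own action.

\begin{lemma}\label{lem:veto}
Let $q\in(0,1]$ and $v=v(q)$. Suppose that $h_i(\theta_i)\in[0,1]$ and $\pi_i\ge0$ satisfy
\[
\sum_i\E[h_i]\le\frac{\sqrt q}{4},\qquad \pi_i+\E[h_i(r_i-v)]\ge0,\qquad \E[h_is_i]\ge\pi_i\qquad\text{for all } i.
\]
Then there is a persuasive screen-and-veto scheme with utility at least $\frac q{32}\sum_i(\E[h_is_i]-\pi_i)$. Its payments are non-negative, and they are zero if $\pi=0$.
\end{lemma}
\begin{proof}
Set $a_i=h_i/2$ and $W=\prod_j(1-a_j)>0$. Let $\mathcal B$ be the polytope of functions $b:\Theta\to[0,1]$ with
\begin{equation}\label{eq:B}
\E[W\,b\,(v-r_j)]\ \ge\ 0\qquad\text{for all } j .
\end{equation}
For $\beta\ge0$ write $X_\beta=\sum_j\beta_j(v-r_j)$. A minimizer $b$ in \eqref{eq:level} has $\E[bX_\beta]\ge0$, so Lemma~\ref{lem:stable} applies to every $X_\beta$. By LP duality,
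\[
\max_{b\in\mathcal B}\ \E[Wb]\ =\ \min_{\beta\ge0}\ \E\big[W(1+X_\beta)_+\big]\ \ge\ q/8 .
\]
To obtain a test of the form in Definition~\ref{def:veto}, let $b^*$ instead maximize $\E[W(b-b^2/2)]$ over $\mathcal B$. Since $b/2\le b-b^2/2\le b$ on $[0,1]$, we have $\E[Wb^*]\ge q/16$. The objective is concave and the constraints are linear, so \eqref{eq:B} has Lagrange multipliers $\beta\ge0$. In each state, $b^*$ then maximizes $b(1+X_\beta)-b^2/2$ over $b\in[0,1]$. That is,
\[
b^*=\min\{1,\,(1+X_\beta)_+\}.
\]
This is the probability that $\sum_j\beta_j(r_j-v)\le\tau$ for a uniform $\tau\in[0,1]$.

Consider the screen-and-veto scheme with parameters $(a,\beta,v)$. The fresh type of action $i$ has density $(1-a_i)/(1-\E[a_i])$ with respect to its prior. So Step 2 recommends $i$ with probability
\[
\psi_i(\theta)=a_i(\theta_i)\,C_i(\theta_{-i}),\qquad\text{where}\quad C_i(\theta_{-i})=\frac{\E[Wb^*\mid\theta_{-i}]}{1-\E[a_i]} .
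\]
Let $c_i=\E[C_i]$, which is at least $q/16$. For $j\ne i$, the payoff $r_j$ is a function of $\theta_{-i}$, so \eqref{eq:B} gives $\E[C_ir_j]\le v\,c_i$. By independence of $\theta_i$ and $\theta_{-i}$,
\[
\E[\psi_i(r_i-r_j)]\ \ge\ c_i\,\E[a_i(r_i-v)]\ \ge\ -c_i\pi_i/2 .
\]
Set $P(i)=c_i\pi_i/2$. Step 3 adds only non-negative terms to the constraints \eqref{eq:pers} and to the sender's payoff. The scheme is therefore persuasive, and its utility is at least $\sum_ic_i(\E[h_is_i]-\pi_i)/2$. Each term of this sum is non-negative, and the bound follows.
\end{proof}

\subsection{A dual of rank two}

It remains to find the tests. We take them from a relaxation in which the receiver may deviate only to two portfolios. Two are needed because Lemma~\ref{lem:veto} asks for flags to be sparser when the level is lower.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The zero dual shows that $D_2\le1$. If $D_2=0$, the scheme with no flags will do. Otherwise let $\delta=D_2/2$, and put $q_1=\delta$ and $q_2=\sqrt\delta$. For $k\in\{1,2\}$, abbreviate $v_k=v(q_k)$, $p^k=p^{q_k}$ and $B_k=B^{q_k}$.

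\emph{The relaxation.} Maximize $U$ over all schemes $\phi$, and all payments $P$ allowed by the model, subject only to
\begin{equation}\label{eq:relax}
P(i)+\E[\phi_i(r_i-B_k)]\ \ge\ 0\qquad\text{for all } i\text{ and } k\in\{1,2\}.
\end{equation}
This program is bounded, and $\fav$ is feasible for it. By LP duality, its value is
\[
\E\Big[\max_i\Big(s_i+\sum_k\alpha_{ik}(r_i-B_k)\Big)\Big]
\]
for some $\alpha\ge0$, with $\alpha_{i1}+\alpha_{i2}\le1$ in the model with non-negative payments. This expression equals $D(\lambda)$ for $\lambda(i,j)=\alpha_{i1}p^1_j+\alpha_{i2}p^2_j$, which is feasible and has rank at most two. So the value of the relaxation is at least $D_2$.

Fix an optimal solution $(\phi,P)$. Let $x_i=\E[\phi_i]$ and $u_i=\E[\phi_is_i]-P(i)$, so that $u_i\le x_i$. Let $G$ be the set of actions with $u_i>0$. Writing $u(\cdot)$ for the sum of the $u_i$ over a set, we have $u(G)\ge D_2$. Define the \emph{level} of $i\in G$ as
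\[
\ell_i=\big(\E[\phi_ir_i]+P(i)\big)/x_i .
\]

\emph{Low levels are rare.} Let $L_k=\{i\in G:\ell_i<v_k\}$. We claim that $\sum_{i\in L_k}x_i<q_k$. This is clear if $L_k$ is empty. Otherwise, pool these recommendations into $b=\sum_{i\in L_k}\phi_i$. By \eqref{eq:relax},
\[
\E[bB_k]\ \le\ \sum_{i\in L_k}x_i\ell_i\ <\ v_k\,\E[b],
\]
and \eqref{eq:portfolio} forces $\E[b]<q_k$.

\emph{The remaining levels are implementable.} Partition $G$ into $L_1$, $G_1=L_2\setminus L_1$ and $G_2=G\setminus(L_1\cup L_2)$. By the claim, $u(L_1)\le\delta$, so
\[
u(G_1)+u(G_2)\ \ge\ D_2-\delta\ =\ \delta .
\]
Put $\kappa_1=1/4$ and $\kappa_2=\delta^{1/4}/4$. For $k\in\{1,2\}$, define
\[
h_i=\kappa_k\,\E[\phi_i\mid\theta_i],\qquad\pi_i=\kappa_kP(i)\qquad\text{for } i\in G_k,
\]
and let $h_i=0$ and $\pi_i=0$ for all other $i$. We check the hypotheses of Lemma~\ref{lem:veto} with $q=q_k$. The sum $\sum_i\E[h_i]$ is at most $\sqrt{q_k}/4$. For $k=1$ this holds because $\sum_{i\in L_2}x_i<\sqrt\delta$, and for $k=2$ because $\sum_ix_i=1$. For $i\in G_k$ we also have
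\[
\pi_i+\E[h_i(r_i-v_k)]=\kappa_kx_i(\ell_i-v_k)\ge0,\qquad \E[h_is_i]-\pi_i=\kappa_ku_i>0 .
\]
The lemma gives a persuasive screen-and-veto scheme with utility at least
\[
\frac{q_k\kappa_k}{32}\,u(G_k)\ \ge\ \frac{\delta}{128}\,u(G_k).
\]
The better of the two schemes earns at least $\delta^2/256=D_2^2/1024$.
\end{proof}

\section{The Square Is Unavoidable}\label{sec:limits}

Theorem~\ref{thm:main} compares both a simple dual and a simple scheme with the optimum. We show that each comparison is tight on its own.

\subsection{Duals of any fixed rank}

\begin{theorem}\label{thm:rank}
For every $k\ge2$ there is a constant $C_k$ with the following property. For every $0<\varepsilon\le1/(4k+4)$, there is an instance with $2k+2$ independent actions and sender payoffs in $\{0,1\}$ for which, with zero or non-negative payments,
\[
\OPT\le C_k\,\varepsilon^2\qquad\text{and}\qquad D_k\ge\varepsilon/4 .
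\]
\end{theorem}

Since $D_2\ge D_k$, Theorem~\ref{thm:main} shows that $\OPT$ has order exactly $\varepsilon^2$ in these instances. In particular, for even $n\ge6$, duals of rank less than $n/2$ guarantee no finite approximation ratio.

The construction trades a portfolio's mean against its diversification. Each target can be ruled out only by a portfolio that has a high enough mean and is also safe enough against a single crash. These two requirements determine the portfolio, and they determine a different one for each target.

\begin{proof}
Let $K=k+1$. Let $M\ge1$ be a large number, to be chosen as a function of $K$ alone, and put $H=M^2$ and $c_i=M(i+1)/2$. There are $K$ rivals and $K$ targets, and each action has a \emph{rare} type of probability $\varepsilon$ and a \emph{common} type. Their payoffs $(s,r)$ are as follows.
\[
\begin{array}{l|ll}
 & \text{common} & \text{rare}\\ \hline
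\text{rival } j\in[K] & (0,\ -Mj) & (0,\ -Mj-H)\\
\text{target } i\in[K] & (0,\ -c_i-H/i) & (1,\ -c_i-1)
\end{array}
\]

\emph{The optimum is small.} Let the row of target $i$ put weight $1/i$ on each of the first $i$ rivals, and let the rivals' rows be zero. This dual is feasible in both models. If $Y_i$ of the first $i$ rivals are rare, then their average payoff is $-c_i-HY_i/i$. So target $i$ has $Z=HY_i/i$ when it is rare, and $Z=H(Y_i-1)/i$ when it is common. Every rival has $Z=0$. Since $(Y_i-1)_+\le\binom{Y_i}2$, Observation~\ref{obs:weak} gives
\[
\OPT\ \le\ \sum_{i=1}^K\Big(H\varepsilon^2+\frac Hi\binom i2\varepsilon^2\Big)\ \le\ HK^2\varepsilon^2 .
\]

\emph{Good duals have high rank.} Suppose $D(\lambda)<\varepsilon/4$. Each state with exactly one rare action has probability $\varepsilon(1-\varepsilon)^{2K-1}\ge\varepsilon/2$. As $\max Z\ge0$ everywhere, every action has $Z<1/2$ in each of these states.

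Fix a target $i$, and consider the state in which it alone is rare. Its sender payoff is $1$ there, so its row of $\lambda$ is non-zero. Write this row as $\alpha p$, where $\alpha>0$ and $p$ is a probability vector on the other actions. Let $p_j$ be the weight of rival $j$, let $z$ be the total weight of the targets, and let $\bar r\le0$ be the $p$-average of the common receiver payoffs. The inequality $Z<1/2$ reads
\begin{equation}\label{eq:a}
\alpha\,(\bar r+c_i+1)\ >\ 1/2 .
\end{equation}
In the state where rival $j$ alone is rare, the same inequality for target $i$ reads
\begin{equation}\label{eq:b}
\alpha\,(-c_i-H/i-\bar r+p_jH)\ <\ 1/2 .
\end{equation}
Comparing \eqref{eq:b} with \eqref{eq:a} and using $\bar r\le0$ gives $p_jH<H/i+2c_i+1$. Also, \eqref{eq:a} gives $-\bar r<c_i+1$, while $-\bar r\ge M\sum_jjp_j+zH/K$. Hence
\begin{equation}\label{eq:pin}
p_j\le\frac1i+\frac{K+2}{M}\quad\text{for all } j\in[K],\qquad\qquad\sum_{j}jp_j+\frac MK\,z\ \le\ \frac{i+1}2+\frac1M .
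\end{equation}
As $M\to\infty$, any limit point of solutions to \eqref{eq:pin} has $z=0$, $p_j\le1/i$ and $\sum_jjp_j\le(i+1)/2$. The only such probability vector is uniform on the first $i$ rivals. These uniform vectors, for $i=1,\dots,K$, are the rows of an invertible triangular matrix.

The conditions \eqref{eq:pin} do not involve $\varepsilon$ or $\alpha$. By compactness, we can therefore fix $M=M(K)$ so that any choice of one solution for each $i$ gives an invertible $K\times K$ matrix of weights on the rivals. The block of $\lambda$ with target rows and rival columns is then invertible. This block avoids the diagonal, so $\lambda$ has rank at least $K>k$.
\end{proof}

\subsection{Screen-and-veto schemes}

\begin{proposition}
For every $\varepsilon\in(0,1)$ there is an instance with three independent actions and sender payoffs in $\{0,1\}$ in which, with zero or non-negative payments, $\OPT\ge\varepsilon$ and every persuasive screen-and-veto scheme has utility at most $4\varepsilon^2$.
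\end{proposition}
\begin{proof}
Action $0$ has $r_0=0$. It has $s_0=1$ with probability $\varepsilon$, and $s_0=0$ otherwise. Actions $1$ and $2$ are worthless to the sender. Each gives the receiver $-4$ with probability $\varepsilon/2$ (a \emph{crash}), and $1$ otherwise.

Recommend action $0$ if $s_0=1$ or some action crashes, and action $1$ otherwise. For $j\in\{1,2\}$ we have $\E[\phi_0r_j]\le-2\varepsilon+\varepsilon+\varepsilon/2<0$. So this scheme is persuasive without payments, and it earns $\varepsilon$.

A screen-and-veto scheme has $\phi_0=a_0(\theta_0)\,C(\theta_1,\theta_2)+F$, where $C\in[0,1]$ and $F$ is the contribution of Step 3. The latter vanishes unless both other actions crash, so $\E[F]\le\varepsilon^2/4$. Let $x=\E[a_0]$ and $y=\E[a_0s_0]\le\min\{x,\varepsilon\}$. Since $\E[Cr_1]\ge\E[C]-5\varepsilon/2$, the constraint against action $1$ gives
\[
x\,\E[C]\ \le\ P(0)+5x\varepsilon/2+\varepsilon^2 .
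\]
Multiplying by $y/x\le1$ yields $y\,\E[C]\le P(0)+7\varepsilon^2/2$, which also holds trivially if $x=0$. Hence $U\le y\,\E[C]+\E[F]-P(0)\le4\varepsilon^2$.
\end{proof}

\section{Conclusion}

We determined, up to constant factors, what duals of bounded rank can certify about persuasion with independent actions. With charges, rank two certifies a constant approximation by a local scheme. Without charges, local schemes can be exponentially far from optimal, rank two certifies a quadratic guarantee for a scheme with one linear test, and no fixed rank does better. Budget-balanced payments thus make a simple scheme sufficient, at no expected cost to the sender.

Two questions remain. First, Theorem~\ref{thm:main} is a structural result, and we do not claim that the weights of the veto can be computed exactly in polynomial time. Second, we have not found a natural class of simple schemes that achieves a constant factor on all instances without charges. By Theorem~\ref{thm:rank}, the dual certificates for such a result would need rank linear in $n$. A first step would be to let the veto depend on the flagged action and its type, and to ask whether the loss then drops to a factor polylogarithmic in $1/\OPT$.

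\end{document}
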